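\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the sharp upper bound for analytic content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner, Ghergu and Sj\"odin proved that, among smoothly bounded domains of
given volume in $\R^N$, analytic content is greatest precisely for balls.
We give a short proof of their theorem, including the case of equality. A fixed
point argument for Lipschitz functions, followed by the area formula, replaces
optimal transport, its regularity theory and partial balayage.
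\end{abstract}

\section{Introduction}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject
Classification} 31B05.\par
\textit{Keywords:} analytic content, isoperimetric inequality, Lipschitz
extension, spherical means, Alexandrov--Bakelman--Pucci method}}%
Consider a bounded plane domain $\omega$, of area $A$ and perimeter $P$, that is
bounded by finitely many disjoint analytic Jordan curves. Its \textit{analytic
content} $\lambda(\omega)$ is the distance, in $C(\overline\omega)$, from
$\overline z$ to the subspace of functions analytic on $\omega$. Alexander
\cite{Al} estimated this distance from above, and Khavinson \cite{Kh} from below.

\begin{thma}
Every such domain satisfies
\[
\frac{2A}{P}\le\lambda(\omega)\le\sqrt{\frac A\pi}.
\]
\end{thma}

Comparison of the outer terms gives the isoperimetric inequality. See
\cite{GaKh,BK} for accounts of this connection.

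From now on $\Omega\subset\R^N$ ($N\ge2$) is a bounded domain whose boundary
consists of finitely many disjoint smooth hypersurfaces. We call such a domain
\textit{smoothly bounded}, and write $V$ for its volume, $P$ for its surface area
and $r_\Omega$ for the radius of a ball of volume $V$. The role of the analytic
functions passes to the space $A(\Omega)$ of \textit{harmonic vector fields},
that is, fields in $C(\overline\Omega)\cap C^1(\Omega)$ with zero divergence and
symmetric Jacobian matrix. With $|\cdot|$ denoting the Euclidean norm and
$\|g\|_S=\sup_S|g|$, put
\begin{align*}
\lambda(\Omega)&=\inf\{\|x-f\|_{\overline\Omega}: f\in A(\Omega)\},\\
\lambda_1(\Omega)&=\inf\{\|\nabla u\|_{\overline\Omega}:
 u\in C^1(\overline\Omega),\ \Delta u=N\text{ on }\Omega\}.
\end{align*}
The choice $f=x-\nabla u$ shows that $\lambda(\Omega)\le\lambda_1(\Omega)$. Both
constants were studied by Gustafsson and Khavinson \cite{GK}, who obtained this
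analogue of Theorem A.

\begin{thma}
For each $N\ge3$ there is a number $c_N>1$ such that
\[
\frac{NV}{P}\le\lambda(\Omega)\le\lambda_1(\Omega)\le c_Nr_\Omega
\]
for all smoothly bounded domains $\Omega\subset\R^N$.
\end{thma}

Their conjecture that the factor $c_N$ is unnecessary was settled by Gardiner,
Ghergu and Sj\"odin \cite{GGS}, in the following form. (For analogues with
integral norms, see \cite{GGS2,WZ}.)

\begin{theorem}\label{main}
Every smoothly bounded domain $\Omega\subset\R^N$ satisfies
$\lambda_1(\Omega)\le r_\Omega$, and the two sides are equal exactly when
$\Omega$ is a ball.
\end{theorem}

\begin{corollary}\label{cor}
Every smoothly bounded domain $\Omega\subset\R^N$ satisfies
\[
\frac{NV}{P}\le\lambda(\Omega)\le r_\Omega,
\]
and the upper bound is attained exactly when $\Omega$ is a ball.
\end{corollary}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{GGS}.
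It uses Brenier's theorem and Caffarelli's regularity theory to obtain a function
with the required gradient bound and with Laplacian at least $N$. Partial
balayage and boundary estimates for Green functions then serve to remove the
excess Laplacian. The case of equality needs a further construction, based on the
stability of transport potentials, to produce a solution beyond
$\overline\Omega$.

The proof below uses none of these tools. Its starting point is that neither
spherical averaging nor McShane's extension formula \cite{Mc} increases the
Lipschitz constant beyond $1$. A fixed point of their composition, modulo
constants, yields a function $v\in C^2(\R^N)$ with $|\nabla v|\le1$, whose
Laplacian equals a constant $c$ on $\overline\Omega$ and is at most $c$ elsewhere.
One estimate for the image of $\nabla v$ then gives both assertions of the theorem.

That estimate is obtained by the Alexandrov--Bakelman--Pucci method, in the way
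Cabr\'e \cite{Cab} used it to prove the isoperimetric inequality. Cabr\'e works
with the solution of a Neumann problem, which has constant Laplacian but need not
satisfy the gradient bound. Its convex envelope with restricted slopes, used by
Cinti et al.\ \cite{CGPRS}, satisfies the gradient bound but need not have
constant Laplacian. The contribution of this paper is the construction in Lemmas
\ref{fixed} and \ref{smooth}, which secures both properties at once. The device
of finding a Lipschitz fixed point modulo constants is borrowed from
Hamilton--Jacobi theory \cite{LPV,Fa}, and a related problem with an unknown
constant and a gradient constraint is treated by Hynd \cite{Hy}. As in
\cite{GGS}, the ball is finally identified through equality in the
arithmetic-geometric mean inequality.

\section{Proof of Theorem \ref{main}}

\subsection{Tools for the proof}

We write $m$ for Lebesgue measure, $B(x,r)$ for an open ball and $DF$ for the
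Jacobian matrix of a map $F$. We will use Schauder's fixed point theorem
\cite[Theorem 11.1]{GT} and a consequence of the area formula
\cite[Section 3.3]{EG}.

\begin{thma}\label{schauder}
A continuous map of a nonempty compact convex subset of a Banach space into
itself has a fixed point.
\end{thma}

\begin{thma}\label{area}
If $F:\R^N\to\R^N$ is $C^1$ and $S$ is a bounded Borel set, then
$m(F(S))\le\int_S|\det DF|\,dm$.
\end{thma}

For a real symmetric $N\times N$ matrix $H$, let $J(H)$ be the product of the
positive parts of its eigenvalues. Thus $J$ is continuous, $J(H)=\det H$ if $H$ is
positive semidefinite, and $J(H)=0$ otherwise. For $c>0$ the arithmetic-geometric
mean inequality gives
\begin{equation}\label{amgm}
\tr H\le c\quad\Longrightarrow\quad J(H)\le(c/N)^N,
\end{equation}
and equality in the conclusion then forces $H=(c/N)I$.

Let $\mathcal L$ be the class of $1$-Lipschitz functions $w:\R^N\to\R$, and let
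$M_\varepsilon w(x)$ be the mean value of $w$ over the sphere
$\partial B(x,\varepsilon)$. An average of translates of a function in
$\mathcal L$ again lies in $\mathcal L$. In particular, $M_\varepsilon$ maps
$\mathcal L$ into itself.

\begin{lemma}\label{fixed}
Let $K\subset\R^N$ be nonempty and compact, and let $\varepsilon>0$. There exist
$w\in\mathcal L$ and $a\in\R$ such that

\noindent(a) for each $x\in\R^N$ there is $y\in K$ with $w(x)=w(y)+|x-y|$;

\noindent(b) $M_\varepsilon w-w\le a$ on $\R^N$, with equality on $K$.
\end{lemma}

\begin{proof}
Fix $x_0\in K$, and let $X$ be the set of $1$-Lipschitz functions $f:K\to\R$ with
$f(x_0)=0$. This is a nonempty convex subset of $C(K)$, and it is compact by the
Arzel\`a--Ascoli theorem. For $f\in X$ define
\[
Ef(x)=\min_{y\in K}\{f(y)+|x-y|\}\qquad(x\in\R^N).
\]
It is immediate from this formula that $Ef\in\mathcal L$, that $Ef=f$ on $K$, and
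that $\|Ef_1-Ef_2\|_{\R^N}\le\|f_1-f_2\|_K$. Hence
\[
Tf=(M_\varepsilon Ef)|_K-(M_\varepsilon Ef)(x_0)
\]
defines a continuous map $T:X\to X$. By Theorem \ref{schauder} it has a fixed
point $f$. Put $w=Ef$ and $a=M_\varepsilon w(x_0)$. Then (a) holds, and the
equation $Tf=f$ says that $M_\varepsilon w=w+a$ on $K$.

Given any $x\in\R^N$, choose $y$ as in (a). Since $M_\varepsilon w\in\mathcal L$,
\[
M_\varepsilon w(x)\le M_\varepsilon w(y)+|x-y|=w(y)+a+|x-y|=w(x)+a.\qedhere
\]
\end{proof}

A second averaging turns $M_\varepsilon w-w$ into a Laplacian. This is a form of
Green's formula for a ball.

\begin{lemma}\label{smooth}
If $w\in\mathcal L$ and $\varepsilon>0$, then there is
$v\in\mathcal L\cap C^2(\R^N)$ such that
\[
|v-w|\le\varepsilon\quad\text{and}\quad
\Delta v=2N\varepsilon^{-2}(M_\varepsilon w-w)\quad\text{on }\R^N.
\]
\end{lemma}

\begin{proof}
Let $g$ be the Green function of $B(0,\varepsilon)$ with pole at $0$, extended by
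zero. Explicitly, if $\sigma_N$ is the area of the unit sphere, then
\[
g(x)=\frac1{\sigma_N}\int_{|x|}^{\varepsilon}s^{1-N}\,ds,\qquad
\nabla g(x)=-\frac{x}{\sigma_N|x|^N}\qquad(0<|x|<\varepsilon).
\]
Thus $g\ge0$, $\int g\,dm=\varepsilon^2/(2N)$, and the distributional gradient of
$g$ is integrable. For a test function $\phi$, polar coordinates give
$-\int\nabla g\cdot\nabla\phi\,dm=M_\varepsilon\phi(0)-\phi(0)$. So $\Delta g$ is
normalized surface measure on $\partial B(0,\varepsilon)$ minus the unit mass at
$0$.

The function $v=2N\varepsilon^{-2}\,g*w$ therefore has the stated Laplacian. It
is an average of translates of $w$ by vectors of length at most $\varepsilon$, so
$v\in\mathcal L$ and $|v-w|\le\varepsilon$. Each of the distributional
derivatives
\[
\partial_j(g*w)=g*\partial_jw,\qquad
\partial_i\partial_j(g*w)=\partial_ig*\partial_jw
\]
is the convolution of an integrable function with a bounded one, and so is
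continuous. Hence $v\in C^2(\R^N)$.
\end{proof}

\subsection{Proof of the inequality}\label{ineq}

Let $0<t<1$. We apply Lemma \ref{fixed} with $K=\overline\Omega$ and
$\varepsilon=t^2$, and then apply Lemma \ref{smooth} to the resulting $w$. This
gives $v_t\in C^2(\R^N)$ and a constant $c_t=2N\varepsilon^{-2}a$ such that
$|v_t-w|\le t^2$ and
\begin{equation}\label{props}
|\nabla v_t|\le1\ \text{ and }\ \Delta v_t\le c_t\ \text{ on }\R^N,\qquad
\Delta v_t=c_t\ \text{ on }\overline\Omega.
\end{equation}
It remains to estimate $c_t$ from below.

Let $\Omega_t=\{x:\dist(x,\Omega)<2t\}$, fix $p\in B(0,1-t)$, and put
$q(x)=v_t(x)-p\cdot x$. If $x\in\partial\Omega_t$ and $y\in\overline\Omega$ is as
in Lemma \ref{fixed}(a), then $|x-y|\ge2t$, and so
\[
q(x)-q(y)\ge w(x)-w(y)-2t^2-|p|\,|x-y|=(1-|p|)|x-y|-2t^2>0.
\]
The minimum of $q$ over $\overline{\Omega_t}$ is therefore attained in the open
set $\Omega_t$. At such a point $\nabla v_t=p$ and $\Hess v_t$ is positive
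semidefinite. Thus the image under $\nabla v_t$ of
$\{x\in\Omega_t:\Hess v_t(x)\ge0\}$ contains $B(0,1-t)$, and Theorem \ref{area}
yields
\begin{equation}\label{abp}
(1-t)^N\,m(B(0,1))\le\int_{\Omega_t}J(\Hess v_t)\,dm.
\end{equation}

In particular $\Hess v_t$ is positive definite somewhere, so $c_t>0$. By
\eqref{amgm} and \eqref{props}, the integral in \eqref{abp} is at most
$(c_t/N)^Nm(\Omega_t)$. Also, $Nv_t/c_t$ is admissible in the definition of
$\lambda_1(\Omega)$. Hence
\begin{equation}\label{bound}
\lambda_1(\Omega)\le\frac N{c_t}\le
\frac1{1-t}\left(\frac{m(\Omega_t)}{m(B(0,1))}\right)^{1/N}.
\end{equation}
As $t\to0$ we have $m(\Omega_t)\to m(\overline\Omega)=m(\Omega)$, and we conclude
that $\lambda_1(\Omega)\le r_\Omega$.

\subsection{The case of equality}

Suppose that $\lambda_1(\Omega)=r_\Omega$. Both sides scale linearly under
dilations, so we may assume that they equal $1$. Then $m(\Omega)=m(B(0,1))$, and
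\eqref{bound} shows that $c_t\le N$. By \eqref{amgm} and \eqref{props} we have
$J(\Hess v_t)\le1$ on $\R^N$, so \eqref{abp} gives
\begin{equation}\label{almost}
(1-t)^N\,m(\Omega)\le\int_\Omega J(\Hess v_t)\,dm+m(\Omega_t\setminus\Omega).
\end{equation}

The components of $\nabla v_t$ are harmonic on $\Omega$ and bounded by $1$, so
they form a normal family. Along some sequence $t_k\to0$ we thus have
$\nabla v_{t_k}\to F$ and $\Hess v_{t_k}\to DF$ locally uniformly on $\Omega$.
Here $F$ is smooth, $|F|\le1$, and $DF$ is symmetric with trace at most $N$.
Bounded convergence in \eqref{almost} gives
\[
m(\Omega)\le\int_\Omega J(DF)\,dm.
\]
The integrand is continuous and at most $1$, so it equals $1$ throughout
$\Omega$. The case of equality in \eqref{amgm} now shows that $DF\equiv I$.

Since $\Omega$ is connected, $F(x)=x-z$ for some $z\in\R^N$, and the bound
$|F|\le1$ means that $\Omega\subset\overline{B(z,1)}$. These two sets have the
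same volume, so the open set $B(z,1)\setminus\overline\Omega$ is empty, and
$\overline\Omega=\overline{B(z,1)}$. A smoothly bounded domain is the interior of
its closure, whence $\Omega=B(z,1)$.

For the converse we recall why the lower bound in Theorem B holds, for every
$N\ge2$. If $f\in A(\Omega)$, then $\operatorname{div}(x-f)=N$. With $n$ denoting
the outward unit normal and $\sigma$ surface measure, the divergence theorem gives
\[
NV=\int_{\partial\Omega}(x-f)\cdot n\,d\sigma\le P\,\|x-f\|_{\overline\Omega}.
\]
Together with \S\ref{ineq}, this shows that
\[
\frac{NV}{P}\le\lambda(\Omega)\le\lambda_1(\Omega)\le r_\Omega.
\]
If $\Omega$ is a ball, then $NV/P=r_\Omega$, so equality holds throughout. This
completes the proof of Theorem \ref{main}. Corollary \ref{cor} follows from the
same chain of inequalities, since $\lambda(\Omega)=r_\Omega$ forces
$\lambda_1(\Omega)=r_\Omega$. \qed

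\end{document}
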